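\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ol}{\bar}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[A Short Proof of LD for the BRW]{A Short Proof of the Louidor--Perkins Large Deviation Theorem for the Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ol{Z}_n$ be the empirical distribution of a branching random walk with simple random walk steps, whose offspring number is at least two and has an exponential moment. Louidor and Perkins found that $\bbP(\ol{Z}_n(\sqrt{n}A) \geq p)$ decays doubly exponentially in $\sqrt{n}$ or in $n$ when $p$ exceeds the Gaussian measure of $A$, and they identified the rates. We derive both regimes from two elementary inequalities and the classical central limit theorem. No limit theorem or moment bound for branching processes is quoted. For each $A$ there are at most finitely many values of $p$ at which the rate in the $\sqrt{n}$ regime jumps, and there the original formulation of the theorem can fail. The same two inequalities give an example of this, as well as an asymptotic formula which holds without exception.
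\end{abstract}

\maketitle

\section{Introduction and Results}
This note gives a short proof of the theorem of Louidor and Perkins~\cite{LP12, LP15} on large deviations for the empirical distribution of the branching random walk (BRW). We recall the model (\ref{sub:Setup}) and the earlier work (\ref{sub:Known}), then state the results (\ref{sub:New}) and explain where the argument becomes simpler (\ref{sub:Idea}). Section~\ref{sec:Proofs} contains the proofs.

\subsection{Setup}
\label{sub:Setup}
The process starts from one particle at the origin. In each generation every particle is replaced by a random number of children, and each child makes one random step from the position of its parent. The offspring numbers are i.i.d., the steps are i.i.d., and the two families are independent. We write $Z_n$ for the point measure with a unit mass at each particle of generation $n$, $|Z_n|$ for its total mass, and $\ol{Z}_n = Z_n/|Z_n|$ for the {\em empirical distribution}. The mean offspring number is $\beta = \bbE|Z_1|$.

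Let $\nu$ be the standard Gaussian measure and $\cA$ the algebra generated by the half-lines $(-\infty,x]$. A non-empty member of $\cA$ is thus a finite union of intervals of positive, possibly infinite, length.

\subsection{Known Results}
\label{sub:Known}
Under assumptions much weaker than the ones below, $\ol{Z}_n(\sqrt{n}A) \to \nu(A)$ almost surely for all $A \in \cA$ (Stam~\cite{Stam}, Kaplan~\cite{Kaplan}). Louidor and Perkins~\cite{LP12} initiated the study of large deviations from this limit. They found two optimal strategies, both of which control the entire population for an initial period. A {\em shift} lasts for order $\sqrt{n}$ generations and a {\em dilation} for order $n$.

Their lower bound on the probability rests on Chen's second-order expansion of $Z_n$~\cite{Chen}, which they need in a form that is uniform in the set. Their upper bound rests on a concentration inequality for $\ol{Z}_n$. This is obtained from Athreya's bound on the exponential moments of $\beta^{-n}|Z_n|$~\cite{Athreya} and a uniform Chernoff estimate, and is then combined with a uniformity theorem of Billingsley and Tops{\o}e~\cite{BT}.

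Louidor and Tsairi~\cite{LT} allowed dependence between branching and motion, reusing several of these estimates. Chen and He~\cite{CH} treated unbounded steps and offspring laws which permit a single child, taking the concentration inequality and the almost sure limit above as inputs. Recently Zhang and Zhu~\cite{ZZ} proved a full large deviation principle for regular trees and steps with Weibull tails.

The preprint~\cite{LP12} states the theorem for all $p \in (\nu(A),1)$, whereas~\cite{LT} assumes, in both regimes, that the rate is continuous at $p$. As reported in~\cite{LT}, the journal version~\cite{LP15} shows that the limit may fail to exist at a discontinuity. Our references to numbered statements are to the preprint, and for the journal version we rely on the accounts in~\cite{CH, LT}.

\subsection{New Results}
\label{sub:New}
\subsubsection*{Assumptions}
The steps are $\pm 1$ with probability $1/2$ each, $|Z_1| \geq 2$ almost surely, and $\bbE e^{\theta|Z_1|} < \infty$ for some $\theta > 0$. These are the assumptions of~\cite{LP12}, except that $|Z_1|$ may be deterministic. We let $b \geq 2$ be the least value which $|Z_1|$ takes with positive probability.

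\medskip
For non-empty $A \in \cA$ and $p \in (\nu(A),1)$, set
\begin{equation}
  P_n = \bbP\big(\ol{Z}_n(\sqrt{n}A) \geq p\big) \quad ; \qquad \Lambda_n = \log[-\log P_n] \,.
\end{equation}
The rates of Louidor and Perkins are $I_A = (\log b)\tilde{I}_A$ and $J_A = (\log b)\tilde{J}_A$, where
\begin{align}
  \tilde{I}_A(p) &= \inf\big\{|x| :\: \nu(A-x) \geq p\big\} \,, \\
  \tilde{J}_A(p) &= \inf\big\{r \in [0,1) :\: \sup_{x \in \bbR} \nu\big((A-x)/\sqrt{1-r}\big) \geq p\big\} \,.
\end{align}
The function $\tilde{I}_A$ is non-decreasing, and its right limit is
\begin{equation}
\label{e:right}
  \tilde{I}_A(p+) = \inf\big\{|x| :\: \nu(A-x) > p\big\} \,.
\end{equation}
We call $p$ a {\em jump level} of $A$ if $I_A(p) < I_A(p+)$. Our main contribution is the proof of the following statement.

\begin{theorem}
\label{thm:Main}
Let $A \in \cA$ be non-empty and $p \in (\nu(A),1)$.
\begin{enumerate}
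\item If $I_A(p) < \infty$, then
\begin{equation}
\label{e:shift}
  0 < I_A(p) \leq \liminf_{n \to \infty} \frac{\Lambda_n}{\sqrt{n}}
  \leq \limsup_{n \to \infty} \frac{\Lambda_n}{\sqrt{n}} \leq I_A(p+) \,.
\end{equation}
In particular, $\Lambda_n \sim I_A(p)\sqrt{n}$ whenever $p$ is not a jump level.
\item If $I_A(p) = \infty$, then $J_A(p) \in (0,\log b)$ and $\Lambda_n \sim J_A(p)\,n$.
\end{enumerate}
\end{theorem}

The second part needs no continuity assumption. Deviations below $\nu(A)$ are covered by applying the theorem to $A^c$ and $1-p$. The proof also applies, unchanged, to the event $\{\ol{Z}_n(\sqrt{n}A) > p\}$ and to any other convention about the endpoints of the intervals.

Theorem~1 of~\cite{LP12} makes one further assertion, namely that $\Lambda_n \sim I_A(p)\sqrt{n}$ at jump levels too. We do not prove this, because it is false in general. As mentioned, the existence of exceptions is known. We include an explicit one to keep the account self-contained.

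\begin{prop}
\label{prop:Jump}
Each non-empty $A \in \cA$ has at most finitely many jump levels. For $A = (0,1]$ and $p = \nu([-\frac12,\frac12])$ we have $p > \nu(A)$ and
\begin{equation}
  I_A(p) = \tfrac12 \log b \,, \qquad \text{but} \qquad
  \limsup_{n \to \infty} \frac{\Lambda_n}{\sqrt{n}} \geq 2\log b \,.
\end{equation}
\end{prop}

The failure is a lattice effect, and it disappears if the rate is defined through the random walk instead of its Gaussian limit. Let $\nu_k$ be the law of the simple random walk after $k$ steps and $R_k = \{-k,-k+2,\dots,k\}$ its support. For $0 \leq k \leq n$ define
\begin{equation}
  M_{n,k} = \max_{z \in R_k} \nu_{n-k}(\sqrt{n}A - z) \quad ; \qquad
  \tau_n = \inf\{k :\: M_{n,k} \geq p\} \,.
\end{equation}
Thus $M_{n,k}$ is the best chance that a single walker has of being in $\sqrt{n}A$ at time $n$, if it may choose its first $k$ steps.

\begin{theorem}
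\label{thm:All}
For every non-empty $A \in \cA$ and every $p \in (\nu(A),1)$,
\begin{equation}
  \Lambda_n = (\log b)\,\tau_n + o(\sqrt{n}) \qquad \text{as } n \to \infty \,.
\end{equation}
\end{theorem}

This covers the whole range of parameters in~\cite{LP12}. It shows that at a jump level the formula asserted there holds if and only if $\tau_n \sim \tilde{I}_A(p)\sqrt{n}$, a condition in which branching plays no part. We are not aware of an earlier statement of Theorem~\ref{thm:All}. Neither it nor Proposition~\ref{prop:Jump} is used in the proof of Theorem~\ref{thm:Main}.

\subsection{Idea of Proof}
\label{sub:Idea}
The plan is that of Louidor and Perkins. For the lower bound, one steers a minimal population to a favorable site during the first $k$ generations. For the upper bound, one conditions on a generation $k$ in which no favorable site can yet be reached, and uses the independence of the $b^k$ or more families which descend from it. The simplification is in the treatment of these families.

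In the lower bound, a family does not have to behave typically. It only has to succeed with a probability which is not too small, since steering has already cost a constant factor per particle. The fraction of a family which ends in the target lies in $[0,1]$, and its mean is exactly a random walk probability. If this mean is at least $p+\delta$, then the fraction exceeds $p$ with probability at least $\delta$. This observation replaces the limit theorems for the BRW. In the dilation regime the margin $\delta$ is always available, because Gaussian smoothing strictly lowers the maximum of a positive function which vanishes at infinity.

In the upper bound, we write the event $\{\ol{Z}_n(B) \geq p\}$ as $\{Z_n(B) - p|Z_n| \geq 0\}$, so that there is no ratio to estimate. The exponential moment of this signed sum is bounded by a single induction, which replaces Athreya's theorem, the Chernoff estimate and the concentration inequality. Propagating a quadratic bound on an exponential moment through a recursion is a known device; see R\"{o}sler~\cite[Theorem~6]{Rosler} and, for BRW martingales, Ma and Maillard~\cite{MM}. Here the bound is taken to be affine in the mean, so that it is preserved by averaging over a step of the walk.

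The resulting two inequalities hold for all $n$ and $k$, and do not distinguish between shift and dilation. It then remains to find where $M_{n,k}$ crosses $p$, which is done by the central limit theorem.

\section{Proofs}
\label{sec:Proofs}
After some notation (\ref{sub:Notation}), we prove the two inequalities and compute the limits of $M_{n,k}$ (\ref{sub:Prelim}). Theorem~\ref{thm:Main} follows (\ref{sub:Main}). The last two subsections (\ref{sub:Jump}, \ref{sub:All}) deal with jump levels.

\subsection{Further notation}
\label{sub:Notation}
Fix a non-empty $A \in \cA$ and $p \in (\nu(A),1)$. Let $(Z^z_m)_{m \geq 0}$ be the BRW started from one particle at $z$, and let $G$ be a standard Gaussian variable. For $0 \leq k \leq n$ and $r \in [0,1)$ put
\begin{equation}
  h_{n,k}(z) = \nu_{n-k}(\sqrt{n}A - z) \quad ; \qquad
  \varphi_r(x) = \bbP\big(x + \sqrt{1-r}\,G \in A\big) \,,
\end{equation}
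and $H(r) = \sup_x \varphi_r(x)$. The function $\varphi_r(x) = \nu((A-x)/\sqrt{1-r})$ is continuous in $x$. Since $A$ has an interior point, $H(r) \to 1$ as $r \uparrow 1$.

Two constants depend only on the offspring law. The first is $q = 2^{-b}\,\bbP(|Z_1| = b)$. For the second, let $f(s) = \bbE s^{|Z_1|}$. This function is non-decreasing on $[0,\infty)$ and, by the exponential moment assumption, finite and smooth near $1$. By Taylor's theorem we can fix $K \geq 1$ such that
\begin{equation}
\label{e:K}
  f(1+u) \leq 1 + \beta u + \tfrac12 K u^2 \qquad \text{for } |u| \leq 1/K \,.
\end{equation}

\subsection{Preliminaries}
\label{sub:Prelim}
In the first two lemmas, $n \geq 1$, $0 \leq k \leq n$ and $\delta \in (0,1)$ are arbitrary, and $B = \sqrt{n}A$.

\begin{lem}
\label{lem:Lower}
If $M_{n,k} \geq p + \delta$, then $P_n \geq (q\delta)^{b^k}$. Equivalently,
\begin{equation}
\label{e:lower}
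  \Lambda_n \leq k \log b + \log\log\frac{1}{q\delta} \,.
\end{equation}
\end{lem}

\begin{proof}
Let $z \in R_k$ attain $M_{n,k}$, and fix a path of $k$ steps from $0$ to $z$. With probability $q$, a given particle has exactly $b$ children and all of them make a prescribed step. We impose this, along the path, on all the particles of generations $0,\dots,k-1$. There are $1 + b + \dots + b^{k-1} \leq b^k$ of them, so $\bbP(Z_k = b^k\delta_z) \geq q^{b^k}$.

Let $X = \ol{Z}^z_{n-k}(B)$. Given the genealogical tree, each particle of $Z^z_{n-k}$ lies in $B$ with probability $\nu_{n-k}(B-z)$. Hence $\bbE X = M_{n,k} \geq p + \delta$. Since $X \leq p + 1_{\{X > p\}}$, it follows that $\bbP(X > p) \geq \delta$.

Given $Z_k = b^k\delta_z$, the fraction $\ol{Z}_n(B)$ is a weighted average of $b^k$ independent copies of $X$. It exceeds $p$ if all of them do, which has probability at least $\delta^{b^k}$.
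\end{proof}

\begin{lem}
\label{lem:Upper}
If $M_{n,k} \leq p - \delta$, then $P_n \leq \exp\{-\delta^2 b^k/(4K)\}$. Equivalently,
\begin{equation}
\label{e:upper}
  \Lambda_n \geq k \log b - \log\frac{4K}{\delta^2} \,.
\end{equation}
\end{lem}

\begin{proof}
For $m \geq 0$ and $z \in \bbZ$, let $d_m(z) = \nu_m(B-z) - p \in [-1,1]$ and
\begin{equation}
  \psi_m(z,t) = \bbE \exp\big\{t\beta^{-m}\big(Z^z_m(B) - p|Z^z_m|\big)\big\} \,.
\end{equation}
We show by induction on $m$ that
\begin{equation}
\label{e:mgf}
  \psi_m(z,t) \leq 1 + t\,d_m(z) + Kt^2 \qquad \text{for all } z \in \bbZ,\ t \in [0,1/K] \,.
\end{equation}
For $m = 0$ we have $\psi_0(z,t) = e^{t d_0(z)}$, and $e^u \leq 1 + u + u^2$ when $|u| \leq 1$.

Assume \eqref{e:mgf} for $m$, and note that $d_{m+1}(z)$ is the average of $d_m(z-1)$ and $d_m(z+1)$. Decomposing according to the first generation gives
\begin{equation}
  \psi_{m+1}(z,t) = f\Big(\tfrac12\psi_m(z-1,t/\beta) + \tfrac12\psi_m(z+1,t/\beta)\Big) \leq f(1+u) \,,
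\end{equation}
where $u = t\,d_{m+1}(z)/\beta + Kt^2/\beta^2$. As $\beta \geq 2$ and $Kt \leq 1$, we have $|u| \leq t$. By \eqref{e:K},
\begin{equation}
  f(1+u) \leq 1 + t\,d_{m+1}(z) + \big(\tfrac{1}{\beta} + \tfrac12\big)Kt^2 \leq 1 + t\,d_{m+1}(z) + Kt^2 \,,
\end{equation}
which completes the induction.

Now take $t = \delta/(2K)$. Generation $k$ has at least $b^k$ particles, and each of them is at a site $z \in R_k$, where $d_{n-k}(z) \leq -\delta$. By \eqref{e:mgf}, $\psi_{n-k}(z,t) \leq 1 - \delta^2/(4K)$ at all such sites. Markov's inequality and the independence of the families then give
\begin{equation}
  \bbP\big(Z_n(B) - p|Z_n| \geq 0 \,\big|\, Z_k\big)
  \leq \prod_{z \in R_k} \psi_{n-k}(z,t)^{Z_k(\{z\})}
  \leq \Big(1 - \frac{\delta^2}{4K}\Big)^{b^k} \,.
\end{equation}
The lemma follows by taking expectations.
\end{proof}

\begin{lem}
\label{lem:CLT}
If $k = k(n)$ satisfies $k/n \to r \in [0,1)$, then
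\begin{equation}
\label{e:clt}
  \sup_{z \in \bbZ} \big|h_{n,k}(z) - \varphi_r(z/\sqrt{n})\big| \to 0 \,.
\end{equation}
Consequently, for all $s > 0$ and $r \in (0,1)$,
\begin{equation}
\label{e:limits}
  M_{n,\lfloor s\sqrt{n} \rfloor} \to \max_{|x| \leq s} \nu(A-x) \quad ; \qquad
  M_{n,\lfloor rn \rfloor} \to H(r) \,.
\end{equation}
\end{lem}

\begin{proof}
By the central limit theorem, the distribution function of $\nu_{n-k}(\sqrt{n}\,\cdot)$ converges to that of $\sqrt{1-r}\,G$. The convergence is uniform because the limit is continuous. All translates of $A$ consist of the same finite number of intervals, so \eqref{e:clt} follows.

The grid $R_k/\sqrt{n}$ has mesh $2/\sqrt{n}$ and endpoints $\pm k/\sqrt{n}$. These tend to $\pm s$ if $k = \lfloor s\sqrt{n} \rfloor$, and to $\pm\infty$ if $k = \lfloor rn \rfloor$. Since $\varphi_0$ and $\varphi_r$ are continuous, \eqref{e:clt} gives \eqref{e:limits}.
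\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
\label{sub:Main}
\subsubsection{The Case $I_A(p) < \infty$}
The function $x \mapsto \nu(A-x)$ is continuous and smaller than $p$ at $0$, so $\tilde{I}_A(p) > 0$. Let $k = \lfloor s\sqrt{n} \rfloor$.

\smallskip
\noindent {\em Lower bound on $P_n$}. If $s > \tilde{I}_A(p+)$, then by \eqref{e:right} the first limit in \eqref{e:limits} is larger than $p$. For large $n$, Lemma~\ref{lem:Lower} therefore applies with a fixed $\delta$, and $\Lambda_n \leq (\log b)\,s\sqrt{n} + O(1)$.

\smallskip
\noindent {\em Upper bound on $P_n$}. If $0 < s < \tilde{I}_A(p)$, the same limit is smaller than $p$, and Lemma~\ref{lem:Upper} gives $\Lambda_n \geq (\log b)\,s\sqrt{n} - O(1)$.

\smallskip
Optimizing over $s$ in the two bounds gives \eqref{e:shift}.

\subsubsection{The Case $I_A(p) = \infty$}
Now $A$ is bounded, since otherwise it would contain a half-line and $\nu(A-x)$ would take values arbitrarily close to $1$. Each $\varphi_r$ is therefore positive and vanishes at infinity, so it attains its supremum $H(r)$. In particular $H(0) < p$. A comparison of the Gaussian densities gives $H(r) \leq H(0)/\sqrt{1-r}$, and we know that $H(r) \to 1$ as $r \uparrow 1$. Hence $\tilde{J}_A(p) \in (0,1)$.

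Moreover, $H$ is strictly increasing. Indeed, if $r < r'$ and $x$ maximizes $\varphi_r$, then
\begin{equation}
  H(r) = \varphi_r(x) = \bbE\,\varphi_{r'}\big(x + \sqrt{r'-r}\,G\big) < H(r') \,,
\end{equation}
where the inequality is strict because $\varphi_{r'}$ vanishes at infinity. Let $k = \lfloor rn \rfloor$ with $r \in (0,1)$.

\smallskip
\noindent {\em Lower bound on $P_n$}. If $r > \tilde{J}_A(p)$, then $H(r) > p$ by strict monotonicity. By \eqref{e:limits} and Lemma~\ref{lem:Lower}, $\Lambda_n \leq (\log b)\,rn + O(1)$.

\smallskip
\noindent {\em Upper bound on $P_n$}. If $r < \tilde{J}_A(p)$, then $H(r) < p$ by definition. By \eqref{e:limits} and Lemma~\ref{lem:Upper}, $\Lambda_n \geq (\log b)\,rn - O(1)$.

\smallskip
Letting $r \to \tilde{J}_A(p)$ from both sides completes the proof.
\qed

\subsection{Proof of Proposition~\ref{prop:Jump}}
\label{sub:Jump}
Since $0 < \nu(A) < 1$, the boundary $\partial A$ is finite and non-empty. Differentiation gives
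\begin{equation}
\label{e:deriv}
  \varphi_r'(x) = e^{-x^2/(2(1-r))} \sum_{a \in \partial A} c_{a,r}\, e^{ax/(1-r)}
\end{equation}
with non-zero constants $c_{a,r}$. A non-trivial combination of $\ell$ distinct real exponentials has at most $\ell - 1$ real zeros: divide by one of them, differentiate, and use Rolle's theorem and induction. Thus every $\varphi_r$ has finitely many critical points.

Suppose that $p$ is a jump level. By continuity there is an $x$ with $|x| = \tilde{I}_A(p)$ and $\varphi_0(x) \geq p$. By \eqref{e:right}, $\varphi_0 \leq p$ on the open set $\{y :\: |y| < \tilde{I}_A(p+)\}$, which contains $x$. So $p$ is the value of $\varphi_0$ at a local maximum, and there are finitely many such values.

We turn to the example. Among intervals of a given length, the Gaussian measure is largest exactly when the midpoint is $0$. Hence $p > \nu(A)$ and $\tilde{I}_A(p) = 1/2$. We use the local central limit theorem~\cite[Theorem~1.2.1]{Lawler}, which states that, uniformly in the integers $y$ with the parity of $m$,
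\begin{equation}
  \nu_m(\{y\}) = \sqrt{\tfrac{2}{\pi m}}\, e^{-y^2/(2m)} + O(m^{-3/2}) \,.
\end{equation}
Since the Gaussian density has a bounded second derivative, the midpoint rule turns this into
\begin{equation}
\label{e:lclt}
  \nu_m(\{y\}) = \nu\big(m^{-1/2}\,[y-1,y+1]\big) + O(m^{-3/2}) \,.
\end{equation}

For a large integer $N$, take
\begin{equation}
  n = (2N+2)^2 - 2 \quad ; \qquad k = 4N+1 \quad ; \qquad m = n - k = (2N+1)^2 \,.
\end{equation}
Then $n$ is even, and the even integers in $\sqrt{n}A = (0,\sqrt{n}]$ are $2,4,\dots,2N$. Summing \eqref{e:lclt} over these $N$ sites we get, uniformly in $z \in R_k$,
\begin{equation}
  h_{n,k}(z) = \nu\big(m^{-1/2}\,[1-z,\, 2N+1-z]\big) + O(N^{-2}) \,.
\end{equation}
The interval on the right has length $1 - 1/(2N+1)$. Comparing with the centered interval of that length, its Gaussian measure is at most $p - c/N$ for an absolute constant $c > 0$. Hence $M_{n,k} \leq p - c/(2N)$ for large $N$, and Lemma~\ref{lem:Upper} gives
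\begin{equation}
  \Lambda_n \geq (4N+1)\log b - O(\log N) = (2\log b - o(1))\sqrt{n} \,,
\end{equation}
as claimed.
\qed

\medskip
The step of~\cite{LP12} which breaks down here is its Lemma~7. That lemma needs a non-zero coefficient in front of the term $\lim_n \beta^{-n}\int x \,{\rm d}Z_n$ in Chen's expansion. For the set $A - x$, this coefficient is proportional to $\varphi_0'(x)$, and so it vanishes at a local maximum.

\subsection{Proof of Theorem~\ref{thm:All}}
\label{sub:All}
We apply Lemmas~\ref{lem:Lower} and~\ref{lem:Upper} with a margin $\delta$ which tends to zero. Let $k + j \leq n$ and let $z \in R_k$ attain $M_{n,k}$. By the Markov property of the walk,
\begin{equation}
\label{e:gain}
  M_{n,k+j} - M_{n,k} = \sum_{y \in R_j} \nu_j(\{y\})\big[M_{n,k+j} - h_{n,k+j}(z+y)\big] \geq 2^{-j}\omega \,,
\end{equation}
where $\omega$ is the oscillation (maximum minus minimum) of $h_{n,k+j}$ on $z + R_j$. The inequality holds because $z + R_j \subseteq R_{k+j}$, so that every bracket is non-negative and one of them is at least $\omega$.

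In particular $M_{n,k}$ is non-decreasing in $k$. The first limit in \eqref{e:limits} is smaller than $p$ for small $s$, and the second is larger than $p$ for $r$ near $1$. So there are $s_0 > 0$ and $r_0 < 1$ such that $s_0\sqrt{n} \leq \tau_n \leq r_0 n$ for large $n$. If $A$ is unbounded, the first limit is larger than $p$ for large $s$, and then $\tau_n = O(\sqrt{n})$.

Fix $\eps \in (0,s_0)$. Let $j = \lfloor \eps\sqrt{n} \rfloor$, and let $k$ be either of the sequences $\tau_n$ and $\tau_n - 1 - j$. We claim that in \eqref{e:gain} we have $\omega \geq c$ for all large $n$, where $c \in (0,1)$ does not depend on $n$.

First, $z/\sqrt{n}$ stays bounded. If $A$ is unbounded, this holds because $|z| \leq \tau_n$. If $A$ is bounded, it follows from Chebyshev's inequality, because $h_{n,k}(z) \geq M_{n,0} \to \nu(A) > 0$. Every subsequence therefore has a further subsequence along which $z/\sqrt{n} \to x \in \bbR$ and $(k+j)/n \to r \leq r_0$. Along it, by \eqref{e:clt}, $\omega$ converges to the oscillation of $\varphi_r$ on $[x-\eps,x+\eps]$. This is positive, since the derivative \eqref{e:deriv} has finitely many zeros. The claim follows.

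Set $\delta = c\,2^{-j}$. Since $M_{n,\tau_n - 1} < p \leq M_{n,\tau_n}$, the claim and \eqref{e:gain} give, for large $n$,
\begin{equation}
  M_{n,\tau_n + j} \geq p + \delta \quad ; \qquad M_{n,\tau_n - 1 - j} \leq p - \delta \,.
\end{equation}
By \eqref{e:lower} and \eqref{e:upper},
\begin{equation}
  \big|\Lambda_n - (\log b)\,\tau_n\big| \leq \eps\sqrt{n}\,\log(4b) + O(\log n) \,.
\end{equation}
Dividing by $\sqrt{n}$, and letting $n \to \infty$ and then $\eps \downarrow 0$, proves the theorem.
\qed

\begin{thebibliography}{99}

\bibitem{Athreya}
K.~B. Athreya.
Large deviation rates for branching processes I. Single type case.
{\em Ann. Appl. Probab.}, 4:779--790, 1994.

\bibitem{BT}
P.~Billingsley and F.~Tops{\o}e.
Uniformity in weak convergence.
{\em Z. Wahrsch. Verw. Gebiete}, 7:1--16, 1967.

\bibitem{Chen}
Xia Chen.
Exact convergence rates for the distribution of particles in branching random walks.
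{\em Ann. Appl. Probab.}, 11:1242--1262, 2001.

\bibitem{CH}
Xinxin Chen and H.~He.
On large deviation probabilities for empirical distribution of supercritical branching random walks with unbounded displacements.
{\em Probab. Theory Related Fields}, 175:255--307, 2019. Preprint version: arXiv:1704.03776.

\bibitem{Kaplan}
N.~Kaplan.
A note on the branching random walk.
{\em J. Appl. Probab.}, 19:421--424, 1982.

\bibitem{Lawler}
G.~F. Lawler.
{\em Intersections of Random Walks}.
Birkh\"{a}user, Boston, 1991.

\bibitem{LP12}
O.~Louidor and W.~Perkins.
Large deviations for the empirical distribution in the branching random walk.
Preprint, arXiv:1206.5017, June 2012.

\bibitem{LP15}
O.~Louidor and W.~Perkins.
Large deviations for the empirical distribution in the branching random walk.
{\em Electron. J. Probab.}, 20:1--19, 2015.

\bibitem{LT}
O.~Louidor and E.~Tsairi.
Large deviations for the empirical distribution in the general branching random walk.
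Preprint, arXiv:1704.02374, 2017.

\bibitem{MM}
H.~Ma and P.~Maillard.
Exponential moments of truncated branching random walk martingales.
Preprint, arXiv:2504.20963, 2025.

\bibitem{Rosler}
U.~R\"{o}sler.
A fixed point theorem for distributions.
{\em Stochastic Process. Appl.}, 42:195--214, 1992.

\bibitem{Stam}
A.~J. Stam.
On a conjecture by Harris.
{\em Z. Wahrsch. Verw. Gebiete}, 5:202--206, 1966.

\bibitem{ZZ}
S.~Zhang and Y.~Zhu.
A large-deviation principle for the empirical distribution of a regular branching random walk.
Preprint, arXiv:2609.08714, 2026.

\end{thebibliography}

\end{document}
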